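\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\fh{\mathfrak{h}}
\def\fm{\mathfrak{m}}
\def\tX{\widetilde{X}}
\def\tC{\widetilde{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\title[Delta invariant of curves on normal surfaces]
{Delta invariant of curves on normal surfaces.\\ Beyond the rational case}
\author{Claude}
\date{Autonomous unpublished manuscript}

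\begin{document}

\begin{abstract}
The delta invariant of a reduced curve on a rational surface singularity is determined by its embedded topological type. Allowing arbitrary normal surface singularities, we characterize by an explicit condition on the resolution graph the types which determine the delta invariant, infinitesimal deformations included, and we give a closed formula for it. We also characterize the types which determine the semigroup of values. For any type we compute the smallest delta invariant on a fixed resolution, and we show that the values taken over all analytic structures form an interval containing an explicit topological number.
\end{abstract}

\maketitle

\section{Introduction}
This article is about reduced curve germs on complex normal surface singularities, and about how far the topology of the embedding controls their analytic invariants. The link of the surface is arbitrary throughout.

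\subsection{}
Let $(C,0)$ be a reduced curve with $r\geq 1$ branches on a normal surface germ $(X,0)$ of geometric genus $p_g$. Fix a good embedded resolution $\pi:\tX\to X$, with exceptional curve $E=\sum_{v\in V}E_v\neq 0$ and strict transform $\tC=\sum_i\tC_i$. The embedded topological type is recorded by the dual graph $\Gamma$, decorated with genera, self--intersections and $r$ numbered arrows. Any pair resolved with this graph is called a \emph{realization} of $\Gamma$.

We use the notation of \cite{CLMN}. Thus $L$ is the lattice spanned by the $E_v$, $L'\subset L\otimes\QQ$ is its dual, and $\cS'\subset L'$ is the cone of antinef cycles. The smallest element of $\cS'$ in a class $g\in L'/L$ is $s_g$, and the smallest nonzero element of $\cS=\cS'\cap L$ is $Z_{min}$. The cycles $Z_K$ and $\ell'_C$ are numerically equivalent to $-K_{\tX}$ and $-\tC$ respectively. We put $h=[\ell'_C]$ and $\chi(\ell')=-(\ell',\ell'-Z_K)/2$.

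Cogolludo-Agust\'in, L\'aszl\'o, Mart\'in-Morales and N\'emethi \cite{CLMN} proved that for rational $X$
\begin{equation}\label{eq:rat}
\delta(C)=\chi(-\ell'_C)-\chi(s_{[Z_K]+h})=\chi(-\ell'_C)-\chi(s_{-h}).
\end{equation}
(For an earlier approach, based on Giraud's work, see \cite[\S 6]{Bondil}.) They also showed that on a non--rational surface two curves of the same type may have different delta invariants. Baja, L\'aszl\'o and N\'emethi \cite{BLN} extended \eqref{eq:rat} to $\QQ$--Cartier curves on surfaces with rational homology sphere link, at the cost of analytic correction terms.

\subsection{}
We ask which individual graphs $\Gamma$ behave like the rational ones, and we pose the question in families. An \emph{equisingular deformation} of a realization over a local Artin $\CC$--algebra $R$ is a flat deformation $\tX_R$ of the germ of $\tX$ along $E$, together with flat deformations of all the divisors $E_v$ and $\tC_i$ in it. Set
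$$M_R:=\coker\big(H^0(\cO_{\tX_R})\to H^0(\cO_{\tC_R})\big),$$
so that $\dim M_\CC=\delta(C)$. Writing $\ell_+=\max\{\ell,0\}$, we attach to $\Gamma$ three effective integral divisors:
\begin{gather*}
W:=(Z_K-s_{[Z_K]}-Z_{min})_+,\qquad W_C:=(Z_K-s_{[Z_K]+h}-s_{-h})_+,\\
D:=\tC+\ell'_C+s_{-h}-Z_{min}.
\end{gather*}

\begin{thm}\label{thm:main}
For any $\Gamma$ the following are equivalent.
\begin{enumerate}
\item[(a)] There is an integer $d$ such that $M_R$ is a free $R$--module of rank $d$ for every equisingular deformation of every realization.
\item[(b)] The same holds for the ring of dual numbers $R=\CC[\varepsilon]$.
\item[(c)] $W=W_C$, and the supports of $W$ and $D$ are disjoint.
\end{enumerate}
In this case every realization satisfies
\begin{equation}\label{eq:main}
\delta(C)=\chi(-\ell'_C)-\chi(s_{-h})+\chi(Z_{min})-1.
\end{equation}
\end{thm}

Rational graphs have $W=W_C=0$ and $\chi(Z_{min})=1$, which gives back \eqref{eq:rat}. Condition (c) can hold even when $p_g$ is not topological (Example \ref{ex:genus2}).

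One would also like to classify the graphs for which merely the number $\delta(C)$ is the same in all realizations. We do not achieve this in general. If $W=0$ or $W_C=0$, the answer is again (c), see Proposition \ref{prop:point}. Otherwise two analytic jumps may cancel, and Example \ref{ex:cancel} shows that such a cancellation cannot be detected from the intersection form, $Z_K$ and $\ell'_C$ of the minimal resolution.

\subsection{}
For the semigroup of values we obtain a complete answer which involves no deformations. Let $\overline{\cO}=\oplus_i\CC\{t_i\}$ be the normalization of $\cO_{C,0}$. For $k\in\ZZ^r_{\geq0}$ define the \emph{truncated delta invariant}
$$\delta_k(C):=\dim\ \overline{\cO}/(\cO_{C,0}+\oplus_i\,t_i^{k_i}\CC\{t_i\}),$$
and put $\delta_\infty=\delta$. The function $k\mapsto\delta_k(C)$ carries the same information as the Hilbert function of $C$, hence as its semigroup, cf.\ \cite{AN}.

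Take an integer $N\geq1$ with $N\geq(Z_K+\ell'_C,\tC_i)$ for all $i$, and blow up each point $\tC_i\cap E$ successively $N$ times. We call the resulting resolution and its graph \emph{long}.

\begin{thm}\label{thm:semi}
Let $\Gamma$ be long. All its realizations have the same semigroup of values if and only if
$$\big(\tC,\ (Z_K+\ell'_C-s-\ell)_+\big)\neq1$$
for every $\ell\in\cS\setminus\{0\}$ and every $s\in\cS'$ of class $[Z_K]+h$.
\end{thm}

The test is finite, since an equality would bound one coefficient of $s+\ell\in\cS'$, and hence all of them.

\subsection{}
The next two results hold for every type. For $\ell\in L_{\geq0}$ let $\cF(\ell)=H^0(\cO_{\tX}(-\ell))$ and $\fh(\ell)=\dim\cO_{X,0}/\cF(\ell)$. Put
$$\rho_k(\ell):=\sum_i\min\{k_i,(\ell,\tC_i)\},\qquad \Delta_k:=\max_{\ell\geq0}\{\rho_k(\ell)-\chi(\ell)\},\qquad p_a:=1-\min_{\ell>0}\chi(\ell).$$
In particular $\rho_\infty(\ell)=(\ell,\tC)$, and $\Delta_\infty=\chi(-\ell'_C)-\min_{[\ell']=-h}\chi(\ell')$ by \ref{ss:laufer}.

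\begin{thm}\label{thm:fixed}
Fix any $X$ and $\pi$. Then
$$\delta_k(C)\geq\max_{\ell\geq0}\{\rho_k(\ell)-\fh(\ell)\},\quad\text{in particular}\quad\delta(C)\geq\max_{\ell\geq0}\{(\ell,\tC)-\fh(\ell)\}.$$
Equality holds for all $k$ if $\tC$ is general among the curves on $\tX$ with graph $\Gamma$, that is, if its $N$--jet avoids a certain nowhere dense analytic set.
\end{thm}

\begin{thm}\label{thm:range}
Let $\Gamma$ be arbitrary, and let $k\neq0$, possibly $k=\infty$.
\begin{enumerate}
\item Every realization satisfies $\Delta_k-p_g\leq\delta_k(C)\leq\Delta_k$.
\item Some realization satisfies $\delta_k(C)=\Delta_k-p_a$ for all $k\neq0$ at once.
\item The values of $\delta_k(C)$ over all realizations form an interval of integers.
\end{enumerate}
\end{thm}

We do not compute the endpoints of this interval.

These two theorems are close to work of Nagy and N\'emethi on singularities with rational homology sphere link. Theorem \ref{thm:fixed} is a counterpart for functions of their formula for the dimension of the image of the Abel map \cite{NN3}, and the idea of repeatedly blowing up general points comes from there. For such links, parts (1) and (2) of Theorem \ref{thm:range} can be derived from \cite{NN1,NN2}. Part (3) is modelled on Nagy's theorem on the values of $p_g$ \cite{Nagy}, although $\delta$ is only a difference of semicontinuous numbers. Our proofs do not use these results.

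\subsection{}
Section \ref{s:prel} contains a vanishing lemma and two constructions of realizations. In section \ref{s:trunc} we prove Theorems \ref{thm:fixed}, \ref{thm:range} and \ref{thm:semi}, and in section \ref{s:main} we prove Theorem \ref{thm:main}. Section \ref{s:ex} collects examples and consequences.

\section{Preliminaries}\label{s:prel}

\subsection{Conventions}
Sheaves are taken on the germ of $\tX$ along $E$, where coherent sheaves have no $H^2$. We write $\cO=\cO_{\tX}$ and $K=K_{\tX}$. The maximal ideal of $\cO_{X,0}$ is $\fm$, and the ideal of $C$ is $\cI_C$. For a function $f$, its order on $\tC_i$ is $\nu_i(f)$, and the exceptional part of its divisor is $\dv_Ef\in\cS$. The component of $E$ meeting $\tC_i$ is $E_{(i)}$, and $\ell_{(i)}=(\ell,\tC_i)$ is its coefficient in $\ell$.

For a cycle $u>0$ let $\omega_u=\cO_u(K+u)$ be its dualizing sheaf. If $E_v\leq u$, the local sections of $\omega_u$ vanishing on $E_v$ form the subsheaf $\omega_{u-E_v}$.

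Restricting $\cO$ to $\ell\geq 0$ and to $\tC$ gives, cf.\ \cite{CLMN},
\begin{equation}\label{eq:basic}
\fh(\ell)=\chi(\ell)+p_g-h^1(\cO(-\ell)),\qquad h^1(\cO(-\tC))=\delta(C)+p_g.
\end{equation}
Set $\chi_C(\ell):=\chi(\ell)-(\ell,\tC)=\chi(\ell-\ell'_C)-\chi(-\ell'_C)$. The Euler characteristics of $\cO_u(-\ell)$ and $\cO_u(-\ell-\tC)$ are $\chi(\ell+u)-\chi(\ell)$ and $\chi_C(\ell+u)-\chi_C(\ell)$.

\subsection{Extremal cycles and Laufer's algorithm}\label{ss:laufer}
Consider the integral cycles
$$a=Z_{min},\quad a_C=\ell'_C+s_{-h},\quad b=Z_K-s_{[Z_K]},\quad b_C=Z_K+\ell'_C-s_{[Z_K]+h}.$$
Then $a_C$ is the smallest $\ell\in L$ with $\ell+\tC$ antinef. Likewise $b$ and $b_C$ are the largest $\ell\in L$ for which $K+\ell$, respectively $K+\tC+\ell$, is nef. Hence $a\leq a_C$, $b\leq b_C$, $\fm=\cF(a)$, $\cI_C\subset\cF(a_C)$, and
$$W=(b-a)_+,\qquad W_C=(b_C-a_C)_+,\qquad D=G+\tC\ \text{ with }\ G:=a_C-a.$$

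Let $T\in\{0,\tC\}$ and $\ell\in L$, and let $s\geq\ell$ be the smallest integral cycle with $s+T$ antinef. Laufer's algorithm \cite{Laufer}, \cite[Lemma 7.4]{NemOSZ} reaches $s$ from $\ell$ by steps $x\mapsto x+E_v$ with $(x+T,E_v)>0$. Therefore
\begin{equation}\label{eq:laufer}
H^0(\cO_{s-\ell}(-\ell-T))=0.
\end{equation}
In particular, passing from $\ell$ to $s$ does not increase $\chi$, respectively $\chi_C$. So
$$\mu:=\min_{\ell>0}\chi(\ell)=1-p_a\qquad\text{and}\qquad\mu_C:=\min_{\ell\in L}\chi_C(\ell)=-\Delta_\infty$$
are attained at a cycle $\geq a$ and at a cycle $\geq a_C$ respectively.

Taking $(\ell,T)=(E,0)$ and $(0,\tC)$ in \eqref{eq:laufer} we get $H^0(\cO_a)=\CC$ and $H^0(\cO_{a_C}(-\tC))=0$. Thus $H^1(\cO(-a))\subset H^1(\cO)$ and $H^1(\cO(-a_C-\tC))\subset H^1(\cO(-\tC))$, and these subspaces have dimensions
\begin{equation}\label{eq:dims}
h^1(\cO(-a))=p_g-1+\chi(a),\qquad h^1(\cO(-a_C-\tC))=\delta(C)+p_g+\chi_C(a_C).
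\end{equation}

\subsection{A vanishing lemma}
The first step of the next proof is a form of Giraud's vanishing theorem \cite{Giraud}; compare also \cite[Proposition 4.3]{CLMN}.

\begin{lemma}\label{lem:van}
$H^1(\cO(-a-W))=0$ and $H^1(\cO(-a_C-W_C-\tC))=0$.
\end{lemma}

\begin{proof}
We start with the second group. Suppose that $H^1(\cO(-b_C-\tC))\neq0$. By the theorem on formal functions there is a minimal $u>0$ with $H^1(\cO_u(-b_C-\tC))\neq0$. Then $\omega_u(b_C+\tC)$ has a nonzero section, which by minimality vanishes on no component of $u$. So $K+\tC+b_C+u$ is nef on the support $|u|$, and it is clearly nef on the other components. This contradicts the maximality of $b_C$.

Put $c=\min\{a_C,b_C\}$ and $n=a_C-c$. The cycles $n$ and $W_C=b_C-c$ have no common component. Hence $\cO_n(-b_C-\tC)$ embeds in $\cO_n(-c-\tC)$, which has no sections by \eqref{eq:laufer}. Therefore $H^1(\cO(-b_C-n-\tC))$ embeds in $H^1(\cO(-b_C-\tC))=0$. Finally, $b_C+n=a_C+W_C$.

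The same argument applies to $a$ and $b$ when $b\not\leq0$, since then the algorithm leads from $\min\{a,b\}$ to $a$. If $b\leq0$, then $W=0$ and the algorithm leads from $b$ to $0$. In this case $H^1(\cO(-a))\subset H^1(\cO)\subset H^1(\cO(-b))=0$.
\end{proof}

Denote by $d_0:=\chi(a)-1-\chi_C(a_C)$ the right hand side of \eqref{eq:main}. By the lemma and \eqref{eq:dims}, every realization satisfies
\begin{equation}\label{eq:exact}
\delta(C)=d_0+h^1(\cO_{W_C}(-a_C-\tC))-h^1(\cO_W(-a)).
\end{equation}
So far we have not used that $E+\tC$ has normal crossings, only that $\tC$ is smooth.

\subsection{Long resolutions}\label{ss:long}
Let $J_k=\{f\in\cO_{X,0}:\nu_i(f)\geq k_i\text{ for all }i\}$ and $|k|=\sum_ik_i$. Then $\delta_k=|k|-\dim\cO_{X,0}/J_k$. Hence the \emph{step} $\delta_{k+e_i}-\delta_k$ equals $0$ if some $f\in J_k$ has $\nu_i(f)=k_i$, and it equals $1$ otherwise.

In the initial resolution choose coordinates with $E=\{x=0\}$ and $\tC_i=\{y=0\}$. The curve $E_{(i)}$ of the long resolution defines the monomial valuation $\ord_i$ with weights $(1,N)$. So for every holomorphic germ $g(x,y)$
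\begin{equation}\label{eq:ord}
\min\{\ord_ig,N\}=\min\{\nu_i(g),N\}.
\end{equation}
Write $k\leq N$ if all $k_i\leq N$. For such $k$, on the long resolution,
$$J_k=\cF(\ell_k),\qquad\text{where }\ \ell_k:=\textstyle\sum_ik_iE_{(i)}.$$
The cycle $Z_K+\ell'_C$ is pulled back under each of the blow ups. Therefore, on both resolutions, any $n\in L$ with $K+\tC+n$ nef satisfies $n_{(i)}\leq(Z_K+\ell'_C)_{(i)}\leq N$.

\begin{lemma}\label{lem:gap}
If $\delta_{k+e_i}>\delta_k$, then on the long resolution there is $n\in L$ such that $K+\tC+n$ is nef, $n_{(i)}=k_i+1$, and $n_{(j)}\leq k_j$ for $j\neq i$. In particular $k_i<N$. Consequently $\delta_k=\delta_{\min\{k,N\}}$ for all $k$, including $k=\infty$.
\end{lemma}

\begin{proof}
Some linear form on $\overline{\cO}/t^{k+e_i}\overline{\cO}$ kills $\cO_{C,0}$ but not $t_i^{k_i}$. It is the residue pairing with a meromorphic $1$--form $\eta$, whose pole order is $k_i+1$ on $\tC_i$ and at most $k_j$ on the other $\tC_j$. By Rosenlicht's description of the dualizing module, $\eta\in\omega_C$. Since $X$ is Cohen--Macaulay, the residue map $\mathrm{Hom}(\cI_C,\omega_X)\to\mathrm{Ext}^1(\cO_C,\omega_X)=\omega_C$ is onto. So $\eta$ is the residue of a meromorphic $2$--form on $\tX$ whose only poles outside $E$ are simple poles along $\tC$.

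Let $-n$ be the exceptional part of the divisor of this form. Then $K+\tC+n$ is nef. In the coordinates above, near $\tC_j$, the form is $x^{-m}g\,dx\wedge dy/y$ with $g$ holomorphic and $m\leq N$. Thus $n_{(j)}=m-\ord_jg$, while $\eta$ has pole order $m-\nu_j(g)$. By \eqref{eq:ord} these two numbers have the same positive part.
\end{proof}

\subsection{Two constructions of realizations}
The first construction prescribes a function or a $2$--form. Part (1) is known \cite{Winters,NP}, and part (2) adapts Popescu-Pampu's plumbing of $2$--forms \cite{PP}.

\begin{lemma}\label{lem:real}
Let $T\in\{0,\tC\}$.
\begin{enumerate}
\item Let $\ell\in L\setminus\{0\}$ with $\ell+T$ antinef. Some realization carries a function with divisor $\ell+T+F'$, where $F'$ is a union of discs disjoint from $\tC$.
\item Let $m\in\cS\setminus\{0\}$, let $n\in L$ with $K+T+n$ nef, and suppose that $u=(n-m)_+\neq0$. In some realization $\omega_u(m+T)$ has a section which vanishes on no component of $u$ and at no point of $|u|\cap\tC$.
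\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) put $e=0$, $F=\ell+T$ and $I=V$. In case (2) put $e=1$ and $F=-m-u-T$, and let $I$ be the set of vertices of $|u|$. Let $F_v$ be the coefficient of $E_v$ in $F$. For $v\in I$ we have $c_v:=F_v+e\neq0$ and $d_v:=(eK-F,E_v)\geq0$. In case (2) this holds because $m+u=\max\{m,n\}$ has coefficient $n_v\geq2$ at $v$.

Attach $d_v$ new arrows to each $v\in I$, and give them coefficient $1$. Take a compact Riemann surface $E_v$ of the prescribed genus, with a marked point $p_j$ for each edge or arrow at $v$. Let $F_j$ be the coefficient at the other end of that edge or arrow. By adjunction, $\sum_jF_j=-c_vE_v^2+e\deg K_{E_v}$. As $\mathrm{Pic}^0(E_v)$ is divisible, there is a line bundle $\cN_v$ of degree $E_v^2$ with
$$\cN_v^{-c_v}\otimes K_{E_v}^{e}\simeq\cO_{E_v}\big(\textstyle\sum_jF_jp_j\big).$$
A meromorphic section with this divisor defines a function ($e=0$) or a $2$--form ($e=1$) on the total space of $\cN_v$. Near $p_j$ it reads
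$$\phi(y)\,x^{F_v}y^{F_j}(dx\wedge dy)^{e},$$
where $x$ is a fibre coordinate and $\phi$ is a unit. Replacing $x$ by $x(\pm\phi)^{1/c_v}$ we make $\phi=\pm1$, with either sign.

For $v\notin I$ choose the curve and the bundle arbitrarily. Plumb neighbourhoods of the zero sections by exchanging $x$ and $y$, and represent the arrows by fibres. With suitable signs the above functions or forms glue near $\cup_{v\in I}E_v$. The divisor of the result is $F$ plus the new arrows. By Grauert's criterion \cite{Grauert} the plumbed surface is a realization.
\end{proof}

The second construction lowers one cohomology group by exactly one.

\begin{lemma}\label{lem:twist}
Let $T\in\{0,\tC\}$, and let $f\in H^0(\cO(-\alpha-T))$ with $\dv_Ef=\alpha>0$. Let $Z\geq E_v$ satisfy $h^1(\cO_{Z-E_v}(-\alpha-T))<h^1(\cO_Z(-\alpha-T))$, and let $p\in E_v$ be a general point. Then there is a locally trivial family of realizations $\tX_t$ over a disc, with $\tX_0=\tX$ and with $E$ constant, for which the following holds. If $\cL_t$ denotes the sheaf $\cO_Z(-\alpha-T)$ of $\tX_t$ and $t\neq0$, then $h^1(\cL_t)=h^1(\cL_0)-1$, and no global section generates $\cL_t$ at $p$.
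\end{lemma}

\begin{proof}
By duality there is a homomorphism $\omega:\cL_0\to\omega_Z$ which does not vanish on $E_v$. Near $p$ the section $f$ generates $\cL_0$, and $\omega(f)$ generates $\omega_Z$. Choose coordinates at $p$ with $f=x^{\alpha_v}$, and let $m$ be the coefficient of $E_v$ in $Z$. Remove the part $|y|\leq\epsilon$ of a thin neighbourhood of $E$. Glue in a bidisc with coordinates $(x',y)$, along $\epsilon<|y|<2\epsilon$, by
$$x'=x\,(1-tx^{m-1}/y)^{1/\alpha_v}.$$
For small $t$ this gives a family of realizations.

Since $x'\equiv x$ modulo $x^m$, the space $Z$ does not change. The sheaf $\cL_t$ arises from $\cL_0$ by replacing its generator $f$ on the bidisc by $(1-tx^{m-1}/y)f$. Let $\cG$ be the sheaf obtained from $\cL_0$ by adjoining $x^{m-1}f/y$ at $p$. It contains each $\cL_t$ with colength one.

The map $\omega$ does not extend to $\cG$, because $x^{m-1}\notin(y,x^m)$. By duality $h^1(\cG)<h^1(\cL_0)$, and therefore $H^0(\cG)=H^0(\cL_0)$. So $H^0(\cL_t)$ is a subspace of $H^0(\cL_0)$ of codimension at most one. For $t\neq0$ it does not contain $f$, and $\chi(\cL_t)=\chi(\cL_0)$. This gives the first claim. The second holds since a generator of $\cL_t$ at $p$ does not lie in $\cL_0$.
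\end{proof}

\section{The truncated delta invariants of reduced curves}\label{s:trunc}

\subsection{General curves on a fixed surface}
Let $\ell\geq0$ and $k'_i=\min\{k_i,\ell_{(i)}\}$. Then $\cF(\ell)\subset J_{k'}$ and $\delta_k\geq\delta_{k'}$, so that
\begin{equation}\label{eq:lower}
\delta_k(C)\geq\rho_k(\ell)-\fh(\ell).
\end{equation}
For the opposite inequality we first treat one branch.

\begin{lemma}\label{lem:one}
Let $\Omega$ be a disc with coordinate $y$, let $U\subset\cO(\Omega)[[x]]$ be a finite dimensional subspace, and let $P(j)$ be the dimension of its image modulo $x^j$. For each $k\geq0$ there is a polynomial $\varphi$ with $\varphi(0)\in\Omega$ such that the map $U\to\CC[x]/(x^k)$, $f\mapsto f(x,\varphi(x))$, has rank at least $\min_{0\leq j\leq k}\{P(j)+k-j\}$.
\end{lemma}

\begin{proof}
Let $V_j\subset\cO(\Omega)$ be the space of $x^j$--coefficients of the elements of $U$ divisible by $x^j$. Its dimension is $P(j+1)-P(j)$. Choose $y_0$ at which the Wronskians of all nonzero $V_j$, $j<k$, do not vanish, and substitute $y=y_0+xy'$. The new function $P'(n)$ is the dimension of the image of $U$ modulo $(x,y-y_0)^n$. For $n\leq k$ we get
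$$P'(n)\geq\sum_{j<n}\min\{\dim V_j,\,n-j\}\geq\min_{j\leq n}\{P(j)+n-j\}.$$
For the last inequality, use the first $j\leq n$ with $\dim V_j\geq n-j$. So the substitution does not decrease $\min_{j\leq k}\{P(j)-j\}$. After $k$ substitutions we have $y=\varphi(x)+x^ky^{(k)}$, and $P^{(k)}(k)$ is the rank in question.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
By \eqref{eq:lower}, Lemma \ref{lem:gap} and the monotonicity of $\rho_k$ in $k$, it is enough to treat the finitely many $k\leq N$. Move the branches as graphs $y=\varphi_i(x)$ in disjoint bidiscs. We claim that for every subspace $U\subset\cO_{X,0}$ and general $\varphi_i$ there is $\ell\geq0$ with
\begin{equation}\label{eq:claim}
\dim U/(U\cap J_k)\geq\dim U/(U\cap\cF(\ell))+|k|-\rho_k(\ell).
\end{equation}
The case $U=\cO_{X,0}$ is the theorem.

The left side of \eqref{eq:claim} is the rank of a finite matrix which is holomorphic in the jets of the $\varphi_i$. So it suffices to find one curve satisfying the claim. We use induction on $r$, the case $r=0$ being trivial. Put $U_j=U\cap\cF(jE_{(r)})$. Choose the first $r-1$ branches so that the claim holds for them and for each of $U_0,\dots,U_{k_r}$, and let $J'$ be the ideal they define with $k_1,\dots,k_{r-1}$. Apply Lemma \ref{lem:one} to a complement of $U_{k_r}\cap J'$ in $U\cap J'$. It yields a last branch and an index $j\leq k_r$ with
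$$\dim U/(U\cap J_k)\geq\dim U/(U_j\cap J')+k_r-j.$$
If $\ell_1$ is the cycle given by induction for $U_j$, then $\ell=\max\{\ell_1,jE_{(r)}\}$ satisfies \eqref{eq:claim}.
\end{proof}

\subsection{Varying the surface}
Let $\sigma$ be the blow up of a point $\tC_i\cap E$, with new curve $E_{new}$. The cycle $\sigma^*\ell+nE_{new}$ has $\chi$--value $\chi(\ell)+n(n+1)/2$, and its $\rho_k$--value is at most $\rho_k(\ell)+\max\{n,0\}$, with equality for $n=0$. So the blow up does not change $\Delta_k$. It does not change $p_a$ either, as $p_a=\Delta_{e_1}$ by \ref{ss:laufer}. The realizations of the two graphs correspond to each other. Hence we may assume that $\Gamma$ is long.

Put $q_k:=\delta_k(C)+p_g$, so that $q_{e_1}=p_g$. By \eqref{eq:lower} and \eqref{eq:basic},
\begin{equation}\label{eq:q}
q_k\geq\rho_k(\ell)-\chi(\ell)+h^1(\cO(-\ell))\qquad\text{for all }\ell\geq0.
\end{equation}
In particular $q_k\geq\Delta_k$.

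Let $0\neq k\leq N$, let $f\in J_k$ be general, and put $\alpha=\dv_Ef$. Then $\alpha\geq\ell_k$ and $J_k=\cF(\ell_k)=\cF(\alpha)$. Hence \eqref{eq:q} is an equality for $\ell=\ell_k$ and for $\ell=\alpha$. The cokernel of $f:\cO\to\cO(-\alpha)$ has Stein support, so $h^1(\cO(-\alpha))\leq p_g$. It follows that
\begin{equation}\label{eq:upper}
0\leq\delta_k(C)\leq|k|-\chi(\alpha)\leq\Delta_k.
\end{equation}

\begin{lemma}\label{lem:chain}
Let $0\neq k\leq N$. Every realization is the first term of a finite sequence of realizations which ends with $q_k=\Delta_k$. At each step $q_k$ drops by at most one, and no $q_{k'}$ with $0\neq k'\leq N$ increases.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the finite set consisting of the cycles $\ell_{k'}$ with $k'\leq N$ and of all $\ell>0$ with $\chi(\ell)\leq rN$. By \eqref{eq:upper} it contains $\alpha$ for every realization. Choose $Z_0>0$ with $\mathcal A+Z_0\subset Z_K+\cS'$. The Grauert--Riemenschneider theorem gives $h^1(\cO(-\ell))=h^1(\cO_{Z_0}(-\ell))$ for $\ell\in\mathcal A$. Hence the $q_{k'}$ are upper semicontinuous in families. So is each term of
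$$\Sigma:=\sum_{\ell\in\mathcal A}\ \sum_{0<Z\leq Z_0}h^1(\cO_Z(-\ell)).$$

If $q_k>\Delta_k$, then $h^1(\cO(-\alpha))>0$. Take a minimal $Z\leq Z_0$ with $h^1(\cO_Z(-\alpha))=h^1(\cO(-\alpha))$, and pass to a nearby fibre of the family of Lemma \ref{lem:twist} with $T=0$. Then $\Sigma$ strictly decreases. Since $H^1(\cO(-\alpha))$ maps onto $H^1(\cO_Z(-\alpha))$, its dimension drops by at most one. By \eqref{eq:q} the same is true of $q_k$. As $\Sigma\geq0$, the procedure stops.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Apply Lemma \ref{lem:chain} to each $0\neq k\leq N$ in turn. We obtain a realization with $q_k=\Delta_k$ for all these $k$. For arbitrary $k\neq0$ and $k'=\min\{k,N\}$ it satisfies
$$\Delta_k\leq q_k=q_{k'}=\Delta_{k'}\leq\Delta_k.$$
It also has $p_g=\Delta_{e_1}=p_a$. This proves (2), and it reduces (1) and (3) to the case $k\leq N$. Part (1) now follows from \eqref{eq:q} and \eqref{eq:upper}.

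For (3) put $g=\Delta_k-p_a$, and suppose that a realization has $\delta_k>g$. Along the sequence of Lemma \ref{lem:chain} for $k$, the number $\delta_k=q_k-q_{e_1}$ decreases by at most one at each step. It ends at $\Delta_k-p_g\leq g$. If instead $\delta_k<g$, use the sequence for $e_1$. Then $\delta_k$ increases by at most one at each step, and it ends at $q_k-p_a\geq g$. In both cases every integer between the initial value and $g$ occurs.
\end{proof}

\subsection{The semigroup of values}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
The cycles $Z_K+\ell'_C-s$ are exactly the $n\in L$ with $K+\tC+n$ nef. So the condition of the theorem fails if and only if there are such an $n$, a cycle $\ell\in\cS\setminus\{0\}$ and an index $i$ with
\begin{equation}\label{eq:bad}
n_{(i)}=\ell_{(i)}+1,\qquad n_{(j)}\leq\ell_{(j)}\quad(j\neq i).
\end{equation}

Suppose that two realizations have different semigroups. Then some step $\delta_{k+e_i}-\delta_k$ with $k+e_i\leq N$ equals $0$ in one of them and $1$ in the other. Necessarily $k\neq0$. The first realization has a function $f\in J_k$ with $\nu_i(f)=k_i$; put $\ell=\dv_Ef$. The second provides a cycle $n$ by Lemma \ref{lem:gap}. By \eqref{eq:ord} they satisfy \eqref{eq:bad}.

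Conversely, assume \eqref{eq:bad}, and put $k_j=\min\{\ell_{(j)},N\}$. Since all $n_{(j)}\leq N$, we have $k_i=\ell_{(i)}$, and $n_{(j)}\leq k_j$ for $j\neq i$. Lemma \ref{lem:real}(1) gives a realization with a function $f$ such that $\nu_j(f)=\ell_{(j)}$ for all $j$. In it $\delta_{k+e_i}=\delta_k$.

Let $m$ be the smallest element of $\cS$ with $m\geq\ell_k$. Then $0<m\leq\ell$, so $m_{(i)}=k_i$. Moreover $J_k=\cF(m)$ in every realization. The cycle $u=(n-m)_+$ meets $\tC$ in one reduced point $p$, which lies on $\tC_i$. By Lemma \ref{lem:real}(2), in some realization $\omega_u(m+\tC)$ has a section $\omega$ with $\omega(p)\neq0$.

Every section of $\omega_u(\tC)$ vanishes at $p$. Indeed, the map $H^1(\omega_u)\to H^1(\omega_u(\tC))$ is not injective, being dual to the proper inclusion $H^0(\cO_u(-\tC))\subset H^0(\cO_u)$. So the connecting map of $0\to\omega_u\to\omega_u(\tC)\to\CC_p\to0$ is nonzero. Applying this to $f\omega$ with $f\in J_k$, we get $\nu_i(f)>k_i$. Hence $\delta_{k+e_i}>\delta_k$ in this realization.
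\end{proof}

\section{The Main Theorem}\label{s:main}
We now prove Theorem \ref{thm:main}. The implication (a)$\Rightarrow$(b) is trivial. Formula \eqref{eq:main} follows from (c) and \eqref{eq:exact}, because $a_C+\tC=a+D$.

\subsection{The condition is sufficient}
Assume (c). Then there are exact sequences
\begin{gather*}
0\to\cO(-a_C-W_C-\tC)\to\cO(-a-W)\to\cO_D(-a)\to0,\\
0\to\cO_G(-a-\tC)\to\cO_D(-a)\to\cO_{\tC}(-a)\to0.
\end{gather*}
By Lemma \ref{lem:van} the three sheaves of the first one have no $H^1$. By \eqref{eq:laufer}, $\cG:=\cO_G(-a-\tC)$ has no $H^0$.

In an equisingular deformation over $R$ both sequences lift to exact sequences of $R$--flat sheaves. By induction on the length of $R$ the vanishings persist, and $H^0(\cO_{a_R})=R$. Thus $H^0(\cO_{\tX_R})=R\oplus H^0(\cO(-a_R))$, and the second summand maps onto $H^0(\cO_{D_R}(-a_R))$. Its cokernel in $H^0(\cO_{\tC_R}(-a_R))$ is therefore $H^1(\cG_R)$. We obtain
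$$0\to H^1(\cG_R)\to M_R\to H^0(\cO_{a_R\cap\tC_R})/R\to0.$$
The last module is free, being the quotient of a finite free $R$--algebra by $R\cdot1$. For every finite $R$--module $Q$ we have $H^0(\cG_R\otimes Q)=0$. Hence the functor $Q\mapsto H^1(\cG_R\otimes Q)=H^1(\cG_R)\otimes Q$ is exact, and $H^1(\cG_R)$ is free of rank $h^1(\cG)=\chi_C(a)-\chi_C(a_C)$. So $M_R$ is free of rank
$$\chi_C(a)-\chi_C(a_C)+(a,\tC)-1=d_0.$$
This proves (a).

\subsection{First order deformations}
From now on assume (b). The trivial deformations show that $\delta(C)=d$ for every realization. So by Theorem \ref{thm:range}(2)
\begin{equation}\label{eq:d}
d+1=\mu-\mu_C.
\end{equation}

Let $\Theta$ be the sheaf of vector fields tangent to $E+\tC$. Every $\theta\in H^1(\Theta)$ defines an equisingular deformation over $R=\CC[\varepsilon]$. For a function $f$, let $\theta f$ be the image of $\theta$ under the sheaf map $\vartheta\mapsto\vartheta(f)$. Then $f$ extends to $\tX_R$ if and only if $\theta f=0$ in $H^1(\cO)$. A function $f\in\cI_C$ has an extension vanishing on $\tC_R$ if and only if $\theta f=0$ in $H^1(\cO(-\tC))$.

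\begin{lemma}\label{lem:first}
In every realization the following hold.
\begin{enumerate}
\item For all $\theta$ and $f\in\fm$ there is $g\in\cI_C$ with $\theta f=\theta g$ in $H^1(\cO(-a))$.
\item If $f\in\cI_C$ and $\theta f=0$ in $H^1(\cO)$, then $\theta f=0$ in $H^1(\cO(-\tC))$.
\item If $T\in\{0,\tC\}$ and $f\in H^0(\cO(-\ell-T))$ has $\dv_Ef=\ell>0$, then every class of $H^1(\cO(-\ell-T))$ has the form $\theta f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $M_R/\varepsilon M_R$ is the quotient of $\overline{\cO}$ by the functions which extend. Its dimension is $d=\delta(C)$, so these functions map onto $\cO_{C,0}$. Thus $f-g$ extends for some $g\in\cI_C$. It remains to recall that $H^1(\cO(-a))\subset H^1(\cO)$.

(2) Let $f_R$ extend $f$. Its restriction to $\tC_R$ is divisible by $\varepsilon$. Since $M_R$ is free, this restriction equals that of $\varepsilon g_R$ for some function $g_R$ on $\tX_R$. Then $f_R-\varepsilon g_R$ extends $f$ and vanishes on $\tC_R$.

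(3) Near a general point of $E_v$ we may write $f=x^{\ell_v}$, and $x\partial_xf=\ell_vf$ with $\ell_v>0$. So $\Theta\to\cO(-\ell-T)$ is onto at all but finitely many points of $E$. Hence it is onto on $H^1$.
\end{proof}

\subsection{Three numerical inequalities}
We apply Lemma \ref{lem:first} to three different realizations. Each conclusion involves only $\Gamma$, so the three can afterwards be combined.

\begin{prop}\label{prop:ineq}
Put $Z=a+W$. Then
\begin{enumerate}
\item $\chi(a+u)>\chi(a)$ for all $0<u\leq G$;
\item $d\leq d_0$, or equivalently, $\mu+\chi_C(a_C)\leq\chi(a)+\mu_C$;
\item $\chi(Z)+\mu_C\leq\mu+\chi_C(\ell)$ for all $\ell\geq Z$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{lem:real}(1) there is a realization with a function $f$ such that $\dv_Ef=a$. Parts (1) and (3) of Lemma \ref{lem:first}, together with $\cI_C\subset\cF(a_C)$, show that $H^1(\cO(-a_C))\to H^1(\cO(-a))$ is onto. So $\cO_u(-a)$ has no $H^1$, while it has the nonzero section $f$.

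(2) Take a realization with a function $f\in\cI_C$ such that $\dv_Ef=a_C$. Parts (2) and (3) of Lemma \ref{lem:first} show that $H^1(\cO(-a_C-\tC))\to H^1(\cO(-a))$ is injective. Now use \eqref{eq:dims} and \eqref{eq:d}.

(3) We first find a realization in which
\begin{equation}\label{eq:split}
\fm=\cI_C+\cF(Z).
\end{equation}
If $W=0$, any realization will do. Otherwise Lemma \ref{lem:real}(2) gives one in which $\omega_W(a)$ has a section $\omega$ vanishing on no component. For $f\in\fm$ consider the homomorphism
$$\lambda_f:\Theta|_W\to\omega_W,\qquad\vartheta\mapsto\vartheta(f)\,\omega.$$
Serre duality identifies it with a linear form on $H^1(\Theta|_W)$, which is a quotient of the finite dimensional space $H^1(\Theta)$. Its value at $\theta$ is the pairing of $\theta f$ with $\omega$.

By Lemma \ref{lem:first}(1), $\lambda_f$ vanishes on the common kernel of the forms $\lambda_g$, $g\in\cI_C$. Hence $\lambda_f=\lambda_g$ for some $g\in\cI_C$. Evaluate $\lambda_{f-g}=0$ on $x\partial_x$ at a general point of a component $E_v=\{x=0\}$ of $W$. Since $f-g$ vanishes on $E_v$, it follows that it vanishes there to order at least $Z_v$. On the other components $Z$ agrees with $a$. This proves \eqref{eq:split}.

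By \eqref{eq:split} the image of $\cF(Z)$ in $\overline{\cO}$ has codimension $d+1$. As $H^1(\cO(-Z))=0$, restricting $\cO(-Z)$ to $\tC$ gives
$$d+1=(Z,\tC)+h^1(\cO(-Z-\tC)).$$
The last term is at least $-\chi(\cO_{\ell-Z}(-Z-\tC))=\chi_C(Z)-\chi_C(\ell)$. Thus $d+1\geq\chi(Z)-\chi_C(\ell)$, and \eqref{eq:d} finishes the proof.
\end{proof}

\subsection{The condition is necessary}
For $m,n\in L$ and $c=\min\{m,n\}$, expanding $\chi$ gives
\begin{equation}\label{eq:sub}
\chi(m)+\chi_C(n)=\chi(c)+\chi_C(\max\{m,n\})+(m-c,\ n-c+\tC).
\end{equation}
The two divisors in the last term are effective and have no common component. So this term is nonnegative, and it vanishes only if they are disjoint.

\emph{Step 1. We have $d=d_0$. Moreover, if $m\geq a$ and $\chi(m)=\mu$, then $m-a$ is disjoint from $D$.}
Such an $m$ exists by \ref{ss:laufer}. Take $n=a_C$ in \eqref{eq:sub}, so that $a\leq c\leq a_C$. By Proposition \ref{prop:ineq}(2),
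$$\chi(a)+\mu_C\geq\mu+\chi_C(a_C)\geq\chi(c)+\mu_C+(m-c,\ a_C-c+\tC).$$
Proposition \ref{prop:ineq}(1) forces $c=a$. Then the last term vanishes, and both inequalities are equalities.

\emph{Step 2. $W$ is disjoint from $D$.}
Choose $n\geq a_C$ with $\chi_C(n)=\mu_C$, and take $m=Z$ in \eqref{eq:sub}. Now $c\geq a$. Proposition \ref{prop:ineq}(3), applied to $\ell=\max\{Z,n\}$, gives
$$\chi(c)+(Z-c,\ n-c+\tC)\leq\mu.$$
So $\chi(c)=\mu$, and $Z-c$ is disjoint from $n-c+\tC$. By Step 1, $c-a$ is disjoint from $D$. In particular $c$ agrees with $a$ on the components of $G$, whence $n-c+\tC\geq D$. Therefore both summands of $W=(Z-c)+(c-a)$ are disjoint from $D$.

\emph{Step 3. $W=W_C$.}
By Step 2 the cycles $a_C$ and $a$ agree on $|W|$. Since $b_C\geq b$, we get $W\leq W_C$. By \eqref{eq:exact} and Steps 1 and 2, every realization satisfies
$$h^1(\cO_{W_C}(-a_C-\tC))=h^1(\cO_W(-a))=h^1(\cO_W(-a_C-\tC)).$$
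Dually, every section of $\omega_{W_C}(a_C+\tC)$ lies in the subsheaf $\omega_W(a_C+\tC)$. So it vanishes on each component of $W_C-W$. Lemma \ref{lem:real}(2), with $m=a_C$, $n=b_C$ and $T=\tC$, shows that there is no such component.

This proves (c), and with it Theorem \ref{thm:main}. \qed

\section{Examples and some consequences}\label{s:ex}

\begin{exam}\label{ex:rat}
Let $\Gamma$ be rational, so that $\chi(u)\geq1$ for all $u>0$ and $\chi(Z_{min})=1$ \cite{Artin}. If $u$ is $W$ or $W_C$, then $K+u$ is nef on $|u|$. This gives $\chi(u)\leq0$, so $u=0$ and (c) holds. Similarly, if $u=(Z_K+\ell'_C-s-\ell)_+$, then $K+\tC+u$ is nef on $|u|$, whence $(\tC,u)\geq2\chi(u)$. So the condition of Theorem \ref{thm:semi} holds too.

For any graph, any class $g$ and any $\ell\geq0$ one has
\begin{equation}\label{eq:sg}
\chi(s_g+\ell)\geq\chi(s_g)+\chi(\ell).
\end{equation}
By Laufer's algorithm the minimum of $\chi$ on the class $g$ is attained at such a cycle $s_g+\ell$. In the rational case it therefore equals $\chi(s_g)$. The symmetry $\chi(\ell')=\chi(Z_K-\ell')$ then gives $\chi(s_{-h})=\chi(s_{[Z_K]+h})$, and we recover all of \eqref{eq:rat}.
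\end{exam}

\begin{cor}
If $\Gamma$ is not rational, then for some realization $\delta(C)$ is strictly smaller than both expressions in \eqref{eq:rat}.
\end{cor}

\begin{proof}
By symmetry, $\chi$ has the same minimum on the two classes $g=-h$ and $g=[Z_K]+h$. As $p_a\geq1$, this minimum is at least $\chi(s_g)+1-p_a$ by \eqref{eq:sg}. So the realization of Theorem \ref{thm:range}(2) has $\delta(C)\leq\chi(-\ell'_C)-\chi(s_g)-1$.
\end{proof}

\begin{exam}\label{ex:genus2}
Let $E=Y+F$ with $(Y,F)=1$. Here $Y$ has genus two and $Y^2=-3$, while $F$ is rational and $F^2=-e$. Put $r<e$ arrows on $F$. Then $a=a_C=Y+F$ and $b=Z_K=2Y+F$. For $i,j\geq0$ the divisor $K+\tC+b+iY+jF$ is nef only if $j\geq3i$ and $r+i\geq ej$, that is, only if $i=j=0$. So $b_C=b$, $W=W_C=Y$ and $D=\tC$.

Theorem \ref{thm:main} gives $\delta(C)=r-1$ in every realization. On the other hand, $p_g=2+h^1(\cO_Y(-a))$, and $\cO_Y(-a)$ can be any line bundle of degree two. Hence $p_g$ takes both values $2$ and $3$.
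\end{exam}

We end by comparing Theorem \ref{thm:main} with the mere constancy of the number $\delta(C)$.

\begin{prop}\label{prop:point}
Suppose that $W=0$ or $W_C=0$. If all realizations have the same delta invariant, then $W=W_C=0$, and so {\rm(c)} holds.
\end{prop}

\begin{proof}
Suppose that $W=0$ and $W_C\neq0$. By \eqref{eq:exact} the number $h^1(\cO_{W_C}(-a_C-\tC))$ is the same in all realizations, and by Lemma \ref{lem:real}(2) it is positive. Take a realization with $f\in\cI_C$ and $\dv_Ef=a_C$. Apply Lemma \ref{lem:twist} to a minimal $Z\leq W_C$ with $h^1(\cO_Z(-a_C-\tC))>0$. The cohomology on $W_C$ has constant dimension in the resulting family, so $f|_{W_C}$ extends to a holomorphic family of sections. For small $t$ these generate $\cL_t$ at $p$, a contradiction. In the other case use $W$, $a$ and $T=0$ in the same way.
\end{proof}

\begin{exam}\label{ex:cancel}
Consider a minimal resolution with $E=Y+F$ and $(Y,F)=1$. Here $Y$ is irreducible of arithmetic genus one with $Y^2=-1$, and $F$ is a smooth rational $(-3)$--curve carrying three arrows. Then
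$$a=Y+F,\qquad Z_K=2Y+F,\qquad \ell'_C=\tfrac32a,\qquad s_{-h}=s_{[Z_K]+h}=\tfrac12a.$$
So $a_C=2a$, $W=W_C=Y$ and $d_0=3$. With $\cN=\cO_Y(-a)\in\mathrm{Pic}^0(Y)$, formula \eqref{eq:exact} reads
$$\delta(C)=3+h^1(\cN^{2})-h^1(\cN).$$

If $Y$ is a smooth elliptic curve, every $\cN$ occurs, by a suitable choice of the normal bundle. Then $\delta(C)=4$ if $\cN$ has order two, and $\delta(C)=3$ otherwise.

Suppose instead that $Y$ is a rational curve with a cusp. Then $\Gamma$ consists of a $(-1)$--vertex with neighbours $-2$, $-3$, $-7$, and of the vertex $F$ attached to the $(-7)$--vertex. The group $\mathrm{Pic}^0(Y)=\CC$ has no torsion, so $\delta(C)=3$ in every realization of $\Gamma$. Nevertheless (c) fails, since on $\Gamma$ we still have $W\neq0$ and $D=a+\tC$.

Hence the dual numbers cannot be replaced by $\CC$ in Theorem \ref{thm:main}(b). Moreover, the two minimal resolutions have the same intersection form, the same $Z_K$ and the same $\ell'_C$, yet only the second type determines the number $\delta(C)$.
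\end{exam}

\end{document}
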